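\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\theoremstyle{definition}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}

\begin{document}

\title{Finite generation of noetherian Hopf algebroids and weak Hopf algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H$ be a Hopf algebroid over an algebra $R$, with both Galois maps bijective. Assume that all $H$-comodules are projective over $R$, which is automatic if $R$ is semisimple artinian. We show that if $H$ is left noetherian and contains no free algebra on two generators, then $H$ is generated by its source and target subalgebras and finitely many further elements. In particular, a left noetherian weak Hopf algebra with bijective antipode is affine if it has no such free subalgebra, for instance if it has finite Gelfand--Kirillov dimension. The statement becomes false if $H$ is only assumed faithfully flat over $R$. This answers a question of Huang, Tang, Wang and Zhang for Hopf algebroids and weak Hopf algebras with bijective antipode.
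\end{abstract}

\maketitle

\section{Introduction}

This paper establishes a finite generation theorem for noetherian Hopf algebroids. Molnar \cite{Mo} showed that a commutative noetherian Hopf algebra over a field $k$ is affine, i.e., finitely generated as an algebra. Wu and Zhang (\cite{WZ}, Question 5.1) asked whether commutativity can be dropped. Jia and Zhang \cite{JZ1} reduced the question to affineness of the Hopf coradical. Recently Huang, Tang, Wang and Zhang \cite{HTWZ} gave a positive answer for Hopf algebras without a {\it free pair}, i.e., without two elements which freely generate a subalgebra. They asked (\cite{HTWZ}, Question 4.5) whether their theorem has a version for other Hopf-like structures, among them weak Hopf algebras and Hopf algebroids. For connected braided Hopf algebras, see \cite{JZ2}.

We obtain such a version in Theorem \ref{main}. Let $H$ be a Hopf algebroid over a $k$-algebra $R$, with source $s$ and target $t$, and suppose that all $H$-comodules are projective over $R$. If $H$ is left noetherian and its quotient by the prime radical has no free pair, then $H$ is generated by $s(R)$, $t(R)$ and a finite set. The base $R$ need not be commutative or finite dimensional; for example, it may be any field extension of $k$. The case of a separable base gives the result for weak Hopf algebras with bijective antipode (Corollary \ref{weak}). Some condition on the comodules is necessary: Example \ref{flat} is a commutative noetherian Hopf algebroid, faithfully flat over $k[x]$, which is not finitely generated.

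We do not remove the hypothesis on free pairs, so the question of Wu and Zhang itself is not settled here. We also assume throughout that both Galois maps of $H$ are bijective.\footnote{For a Hopf algebra this means that the antipode is bijective, which in the noetherian case is automatic by Sciandra's theorem \cite{Sc}.}

The plan of the proof, and its ring-theoretic part, come from \cite{HTWZ}. One finds a finitely generated subalgebra $A$ such that $A\to H$ is a ring epimorphism. The absence of free pairs then provides a common denominator in $A$ for any finite subset of $H$, and it remains to cancel the denominator.

Two difficulties arise for Hopf algebroids. First, one needs a denominator for a whole coideal $V$. But $V$ is in general infinite dimensional over $k$, and local finiteness only makes it finitely generated over $R$ on the wrong side. We use one Galois map to show that $V$ is finitely generated on both sides (Proposition \ref{twosided}). Second, the cancellation in \cite{HTWZ} uses the antipode, which is not available here. We cancel the denominator inside $H\otimes_RH$, using the other Galois map.

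Section 2 contains the results on coideals and Galois maps, none of which needs a chain condition. In Section 3 we state and prove the main theorem and give examples.

\section{Hopf algebroids and their coideals}

\subsection{Bialgebroids}

All algebras are nonzero unital algebras over an arbitrary field $k$. We recall the definition of a left bialgebroid (\cite{T}, \cite{BS}).

Let $s:R\to H$ and $t:R^{\rm op}\to H$ be algebra homomorphisms with commuting images. Unless stated otherwise, $H$ is viewed as an $R$-bimodule via
$$
r\cdot h\cdot r'=s(r)t(r')h.
$$
Thus $t(r)h\otimes g=h\otimes s(r)g$ in $H\otimes_RH$. These relations involve only left multiplications, so $H\otimes_RH$ is a right module over $H\otimes_kH$.

The algebra $H$ is a {\it bialgebroid} over $R$ if it is equipped with $R$-bimodule maps
$$
\Delta:H\to H\otimes_RH,\quad \Delta(h)=h_{(1)}\otimes h_{(2)},\qquad \varepsilon:H\to R,
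$$
such that $\Delta$ is coassociative and
\begin{gather*}
s(\varepsilon(h_{(1)}))h_{(2)}=h=t(\varepsilon(h_{(2)}))h_{(1)},\qquad
h_{(1)}t(r)\otimes h_{(2)}=h_{(1)}\otimes h_{(2)}s(r),\\
\Delta(1)=1\otimes 1,\qquad \Delta(hg)=\Delta(h)\Delta(g),\\
\varepsilon(1)=1,\qquad
\varepsilon(hg)=\varepsilon(hs(\varepsilon(g)))=\varepsilon(ht(\varepsilon(g))).
\end{gather*}
The second identity in the first line makes left multiplication by $\Delta(h)$ on $H\otimes_RH$ well defined. This multiplication commutes with the right action of $H\otimes_kH$. The axioms give
$$
\Delta(s(r))=s(r)\otimes 1,\qquad \Delta(t(r))=1\otimes t(r),\qquad \varepsilon(s(r))=\varepsilon(t(r))=r.
$$
They also show that $H^+:={\rm Ker}\,\varepsilon$ is a left ideal of $H$.

\begin{definition}
A subalgebra of $H$ is {\it finitely generated over the base} if it is generated by $s(R)$, $t(R)$ and a finite set.
\end{definition}

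\subsection{Hopf algebroids with projective comodules}

We write $\otimes_s$ and $\otimes_t$ for the usual tensor products over the subrings $s(R)$ and $t(R)$. For example, $ht(r)\otimes g=h\otimes t(r)g$ in $H\otimes_tH$. The {\it Galois maps} of $H$ are
\begin{align*}
\alpha&:H\otimes_tH\to H\otimes_RH,& \alpha(h\otimes g)&=\Delta(h)(1\otimes g),\\
\beta&:H\otimes_sH\to H\otimes_RH,& \beta(h\otimes g)&=\Delta(h)(g\otimes 1).
\end{align*}

\begin{definition}\label{hopf}
We call $H$ a {\it Hopf algebroid} if $\alpha$ and $\beta$ are bijective. We say that $H$ {\it has projective comodules} if every right (respectively, left) comodule over the $R$-coring $H$ is projective as a right (respectively, left) $R$-module.
\end{definition}

Bijectivity of $\alpha$ is Schauenburg's definition of a $\times_R$-Hopf algebra \cite{S1}, and $\beta$ is the same map for the coopposite bialgebroid. Both maps are bijective for a Hopf algebroid with bijective antipode in the sense of \cite{BS}. Projectivity of comodules is a transitivity condition of the kind used in Tannakian theory, see \cite{Br}.

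\begin{example}\label{examples}
1. If $R$ is semisimple artinian, for instance a field containing $k$, then every bialgebroid over $R$ has projective comodules.

2. A weak Hopf algebra \cite{BNS} with bijective antipode is a Hopf algebroid over its target counital subalgebra, which is finite dimensional and separable (\cite{S2}, \cite{BS}). So it has projective comodules.
\end{example}

For the rest of this section, $H$ is a Hopf algebroid with projective comodules. In particular, $H$ is a projective left module over each of $s(R)$ and $t(R)$. In both cases the counit splits off a free summand of rank one. Hence the functors
$$
-\otimes_RH,\qquad H\otimes_R-,\qquad -\otimes_sH,\qquad -\otimes_tH
$$
are exact and faithful.

\subsection{Coideals}

A {\it right coideal} is a subspace $V\subset H$ such that $t(R)V\subset V$ and $\Delta(V)\subset V\otimes_RH$. It is {\it finite} if $V=\sum_jt(R)v_j$ for finitely many $v_j$. Symmetrically, a {\it left coideal} is a subspace $W$ such that $s(R)W\subset W$ and $\Delta(W)\subset H\otimes_RW$. It is finite if $W=\sum_js(R)w_j$ for finitely many $w_j$. A {\it subbialgebroid} is a subalgebra which is both a left and a right coideal. It automatically contains $s(R)$ and $t(R)$.

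\begin{lemma}\label{intersection}
If $V$ is a right coideal and $W$ is a left coideal, then inside $H\otimes_RH$ we have
$$
(V\otimes_RH)\cap(H\otimes_RW)=V\otimes_RW.
$$
\end{lemma}

\begin{proof}
The quotients $H/V$ and $H/W$ are comodules, hence projective. So $H=V\oplus V'$ as a right $R$-module and $H=W\oplus W'$ as a left $R$-module. The lemma follows from the resulting decomposition of $H\otimes_RH$ into four summands.
\end{proof}

The next lemma is the usual local finiteness of corings. We include the proof to keep track of the sides.

\begin{lemma}\label{local}
(i) Every element of $H$ lies in a finite right coideal.

(ii) Every finite subset of $H$ lies in a subbialgebroid which is finitely generated over the base.
\end{lemma}

\begin{proof}
(i) For a left $R$-linear map $\psi:H\to R$ and a right $R$-linear map $\varphi:H\to R$, put
$$
\rho_\psi(h)=t(\psi(h_{(2)}))h_{(1)},\qquad \lambda_\varphi(h)=s(\varphi(h_{(1)}))h_{(2)}.
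$$
Then $\rho_\psi$ is left $R$-linear and $\lambda_\varphi$ is right $R$-linear. By coassociativity,
\begin{equation}\label{colinear}
\Delta\rho_\psi=(1\otimes\rho_\psi)\Delta,\qquad \Delta\lambda_\varphi=(\lambda_\varphi\otimes 1)\Delta.
\end{equation}

Fix $h\in H$, and let $V(h)$ be the set of all the elements $\rho_\psi(h)$. It contains $h=\rho_\varepsilon(h)$ and is stable under left multiplication by $t(R)$. Choose a dual basis $(z_j,\psi_j)$ of the projective left $R$-module $H$, and put $v_j=\rho_{\psi_j}(h)$. Only finitely many $v_j$ are nonzero, and $\Delta(h)=\sum_jv_j\otimes z_j$. Thus
$$
\rho_\psi(h)=\sum_jt(\psi(z_j))v_j,\qquad \Delta(\rho_\psi(h))=\sum_jv_j\otimes\rho_\psi(z_j).
$$
So $V(h)=\sum_jt(R)v_j$ is a finite right coideal. By symmetry, the set $W(h)$ of all the elements $\lambda_\varphi(h)$ is a finite left coideal containing $h$.

(ii) Consider the subspace
$$
C(h)=\sum_\varphi\lambda_\varphi(V(h))=\sum_jt(R)W(v_j),
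$$
which contains $h$. The first expression and (\ref{colinear}) show that $C(h)$ is a right coideal. The second shows that it is a left coideal, and that it is finitely generated as an $R$-bimodule. Now take the subalgebra generated by $s(R)$, $t(R)$ and the spaces $C(h)$, with $h$ in the given finite set. It is finitely generated over the base, and it is a left and right coideal because $\Delta$ is multiplicative.
\end{proof}

\subsection{Two-sided finiteness of coideals}

\begin{proposition}\label{twosided}
Let $V$ be a right coideal. Then:

(i) $Vt(R)\subset V$.

(ii) The map $\alpha$ restricts to a bijection $V\otimes_tH\to V\otimes_RH$.

(iii) If $V$ is finite, then $V=\sum_iv_it(R)$ for finitely many $v_i\in V$.
\end{proposition}

\begin{proof}
(i) Let $q:H\to H/V$ be the projection, and put
$$
\delta=(q\otimes 1)\Delta:H\to(H/V)\otimes_RH.
$$
Then $\delta(V)=0$ and $(1\otimes\varepsilon)\delta=q$, so ${\rm Ker}\,\delta=V$. Also $\delta(ht(r))=\delta(h)(1\otimes t(r))$. This proves (i).

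(ii) The map $\alpha$ is injective and takes $V\otimes_tH$ into $V\otimes_RH$. It commutes with left multiplication by $s(R)$ in the first factor, so it induces a bijection
$$
1\otimes\alpha:(H/V)\otimes_RH\otimes_tH\to(H/V)\otimes_RH\otimes_RH.
$$
For $u\in H\otimes_tH$ we have
\begin{equation}\label{square}
(1\otimes\alpha)(\delta\otimes_t1)(u)=(\delta\otimes_R1)(\alpha(u)),
\end{equation}
since for $u=h\otimes g$ both sides equal $q(h_{(1)})\otimes h_{(2)}\otimes h_{(3)}g$.

Any element of $V\otimes_RH$ has the form $\alpha(u)$ with $u\in H\otimes_tH$. For this $u$, the right hand side of (\ref{square}) vanishes, so $(\delta\otimes_t1)(u)=0$. Since $-\otimes_tH$ is exact and ${\rm Ker}\,\delta=V$, we get $u\in V\otimes_tH$.

(iii) The bijection in (ii) is an isomorphism of right $H$-modules, with $H$ acting on the second factors. Its target is finitely generated, hence so is $V\otimes_tH$. Therefore $(V/V_0)\otimes_tH=0$ for some finitely generated right $t(R)$-submodule $V_0\subset V$. Since $-\otimes_tH$ is faithful, $V=V_0$.
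\end{proof}

\subsection{Epimorphic subbialgebroids}

A subalgebra $A\subset H$ is {\it epimorphic} if $h\otimes 1=1\otimes h$ in $H\otimes_AH$ for all $h\in H$. In this case $H\otimes_A(H/A)=0$. For Hopf algebras, the following statement is contained in \cite{HTWZ}, Lemma 1.2.

\begin{proposition}\label{epi}
Let $A$ be a subbialgebroid containing a set of generators of the left ideal $H^+$. Then $A$ is epimorphic.
\end{proposition}

\begin{proof}
Let $\gamma:H\otimes_RH\to H\otimes_AH$ be the composition of $\alpha^{-1}$ with the projection $H\otimes_tH\to H\otimes_AH$. Then $\gamma(1\otimes 1)=1\otimes 1$, and
\begin{equation}\label{bilinear}
\gamma(\Delta(x)u(1\otimes y))=x\gamma(u)y,\qquad x,y\in H,\ u\in H\otimes_RH.
\end{equation}

Let $a\in A\cap H^+$. By Proposition \ref{twosided}(ii), we can write
$$
a\otimes 1=\sum_i\Delta(a_i)(1\otimes g_i),\qquad a_i\in A,\ g_i\in H.
$$
Applying the map $x\otimes y\mapsto s(\varepsilon(x))y$ gives $\sum_ia_ig_i=0$. Hence in $H\otimes_AH$ we have
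$$
\gamma(a\otimes 1)=\sum_ia_i\otimes g_i=1\otimes\sum_ia_ig_i=0.
$$
Now let $x,y\in H$, and write $x\otimes y=\sum_j\Delta(x_j)(1\otimes y_j)$. Multiplying on the right by $a\otimes 1$, we get
$$
xa\otimes y=\sum_j\Delta(x_j)(a\otimes 1)(1\otimes y_j).
$$
So $\gamma(xa\otimes y)=0$ by (\ref{bilinear}). The elements $xa$ span $H^+$, and therefore $\gamma(z\otimes y)=0$ for all $z\in H^+$ and $y\in H$.

Finally, the counit axiom gives
$$
\Delta(h)-1\otimes h=\big(h_{(1)}-t(\varepsilon(h_{(1)}))\big)\otimes h_{(2)},
$$
and the first factors on the right lie in $H^+$. Thus $h\otimes 1=\gamma(\Delta(h))=\gamma(1\otimes h)=1\otimes h$ in $H\otimes_AH$.
\end{proof}

\subsection{The second Galois map}

For a subalgebra $B\subset H$ containing $s(R)$ and $t(R)$, let $Y_B\subset H\otimes_RH$ be the span of the elements
$$
\beta(x\otimes b)=\Delta(x)(b\otimes 1),\qquad x\in H,\ b\in B.
$$

\begin{proposition}\label{second}
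Let $A$ be a subbialgebroid which is finitely generated over the base. Then there is a subbialgebroid $B\supset A$, finitely generated over the base, such that $A\otimes_RA\subset Y_B$.
\end{proposition}

\begin{proof}
Let $a_1,\dots,a_n$ generate $A$ over the base. Since $\beta$ is surjective, there are finite expressions
$$
1\otimes a_i=\sum_j\Delta(x_{ij})(b_{ij}\otimes 1).
$$
By Lemma \ref{local}(ii), we can choose a subbialgebroid $B$, finitely generated over the base, which contains all $a_i$ and $b_{ij}$. The space $Y_B$ is stable under left multiplication by $\Delta(H)$ and right multiplication by $B\otimes 1$.

Let $P$ be the space of $w\in H$ such that $1\otimes w\in Y_B$. It contains the $a_i$. It also contains $t(R)$ and $s(R)$, because $1\otimes t(r)=\Delta(t(r))$ and $1\otimes s(r)=t(r)\otimes 1$. If $w,w'\in P$ and $1\otimes w=\sum_j\Delta(x_j)(b_j\otimes 1)$ with $b_j\in B$, then
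$$
1\otimes ww'=\sum_j\Delta(x_j)(1\otimes w')(b_j\otimes 1)\in Y_B.
$$
So $P$ is a subalgebra, and $A\subset P$. Hence for $a,w\in A$ we have $a\otimes w=(1\otimes w)(a\otimes 1)\in Y_B$.
\end{proof}

\section{Noetherian Hopf algebroids}

\subsection{The main theorem}

Let $H$ be a Hopf algebroid over $R$ in the sense of Definition \ref{hopf}, and let $N$ be its prime radical. Consider the following assumptions:

(1) $H$ has projective comodules.

(2) $H$ is left noetherian.

(3) $H/N$ contains no free pair.

A free pair in $H/N$ lifts to a free pair in $H$, so (3) holds if $H$ has no free pair. In particular, it holds if all affine subalgebras of $H$ have subexponential growth.

\begin{theorem}\label{main}
(i) Under assumptions (1)--(3), $H$ is finitely generated over the base.

(ii) If $R$ is semisimple artinian, the same conclusion holds under assumptions (2) and (3).

(iii) If in (i) or (ii) the algebra $R$ is affine, then so is $H$.
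\end{theorem}

Parts (ii) and (iii) follow at once from (i), which is proved in the next two subsections.

\begin{corollary}\label{weak}
Let $H$ be a left noetherian weak Hopf algebra with bijective antipode over a field. If $H/N$ contains no free pair, then $H$ is affine. In particular, $H$ is affine if it has finite Gelfand--Kirillov dimension.
\end{corollary}

\begin{proof}
By Example \ref{examples}(2), $H$ is a Hopf algebroid over a finite dimensional semisimple algebra. So Theorem \ref{main}(iii) applies.
\end{proof}

\begin{remark}
For $R=k$, Theorem \ref{main} is the result of \cite{HTWZ}.
\end{remark}

\subsection{Denominators}

This subsection involves only ring theory. We use the following result, which rests on Jategaonkar's theorem \cite{J} that a domain without free pairs is an Ore domain.

\begin{lemma}[\cite{HTWZ}, Lemmas 2.3 and 2.4]\label{goldie}
Let $T$ be a semiprime left Goldie algebra without free pairs, with classical left quotient ring $Q$. Then there is a finite subset $F_0\subset T$ with the following property. Every subalgebra $U\subset T$ containing $F_0$ has a semisimple artinian classical left quotient ring $E\subset Q$, and the regular elements of $U$ are invertible in $Q$.
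\end{lemma}

The next proposition follows the proofs of Lemmas 2.5 and 1.5(3) of \cite{HTWZ}. We give the argument because our subalgebras need not be affine over $k$.

\begin{proposition}\label{denominators}
Let $H$ be an algebra satisfying (2) and (3). Then there is a finite subset $F\subset H$ with the following property. If $A\supset F$ is an epimorphic subalgebra and $h_1,\dots,h_n\in H$, then there exists $a\in A$, regular modulo $N$, such that $ah_i\in A$ for all $i$.
\end{proposition}

\begin{proof}
By (2), the ideal $N$ is nilpotent and $T=H/N$ is semiprime left Goldie. Let $F$ consist of lifts of the elements of the set $F_0$ from Lemma \ref{goldie}, together with generators $z_1,\dots,z_m$ of $N$ as a left ideal. Let $U$ be the image of $A$ in $T$, and let $E\subset Q$ be as in that lemma.

Let $\Sigma$ be the multiplicative set of those $a\in A$ whose image is regular in $U$. These images are invertible in $Q$, so the elements of $\Sigma$ are regular modulo $N$. Call a left $A$-module {\it torsion} if each of its elements is killed by an element of $\Sigma$. Torsion modules are closed under quotients and extensions. A finite subset of a torsion module is killed by a single element of $\Sigma$, as one sees by killing its elements in succession. So it suffices to show that $H/A$ is torsion.

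Since $H\otimes_A(H/A)=0$, we have
$$
Q\otimes_E\big(E\otimes_U(T/U)\big)=Q\otimes_U(T/U)=0.
$$
As $E$ is semisimple, it is a direct summand of the right $E$-module $Q$. Hence $E\otimes_U(T/U)=0$, which means that $T/U=H/(A+N)$ is torsion.

For $i\ge 1$, the left ideal $N^i$ is generated by the finitely many products $w$ of length $i$ in the $z_j$, and these lie in $A$. The maps $h\mapsto hw$ therefore present $(A+N^i)/(A+N^{i+1})$ as a quotient of a finite direct sum of copies of $H/(A+N)$. So this module is torsion. Since $N$ is nilpotent, $H/A$ is torsion.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

By (2), the left ideal $H^+$ is finitely generated. By Lemma \ref{local}(ii), there is a subbialgebroid $A$, finitely generated over the base, which contains generators of $H^+$ and the set $F$ of Proposition \ref{denominators}. By Proposition \ref{epi}, $A$ is epimorphic. Choose $B\supset A$ as in Proposition \ref{second}. We will show that $H=B$.

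Let $v\in H$. By Lemma \ref{local}(i), $v$ lies in a finite right coideal $V$. By Proposition \ref{twosided}(iii), we have $V=\sum_{i=1}^nv_it(R)$. Proposition \ref{denominators} gives an element $a\in A$, regular modulo $N$, such that $av_i\in A$ for all $i$. Since $t(R)\subset A$, it follows that
\begin{equation}\label{clear}
aV\subset A.
\end{equation}

Consider the element
$$
u=\beta(a\otimes v)=\Delta(a)(v\otimes 1)\in H\otimes_RH.
$$
Since $A$ is a left coideal, $u\in H\otimes_RA$. On the other hand, by Proposition \ref{twosided}(ii) we can write $v\otimes 1=\sum_j\Delta(w_j)(1\otimes g_j)$ with $w_j\in V$ and $g_j\in H$. Using (\ref{clear}) and the fact that $A$ is a right coideal, we get
$$
u=\sum_j\Delta(aw_j)(1\otimes g_j)\in A\otimes_RH.
$$
By Lemma \ref{intersection} and the choice of $B$, we conclude that
$$
u\in A\otimes_RA\subset Y_B.
$$
Since $\beta$ is injective, $a\otimes v$ lies in the image of $H\otimes_sB$ in $H\otimes_sH$. Put $M=H/B$, and let $\bar v$ be the class of $v$ in $M$. We have shown that
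\begin{equation}\label{vanish}
a\otimes\bar v=0\quad\text{in }H\otimes_sM.
\end{equation}

Let $I=s^{-1}(N)$. This is a nilpotent ideal of $R$, because $s$ is injective and $N$ is nilpotent. For any left $R$-linear map $\psi:M\to R$, equation (\ref{vanish}) gives $a\,s(\psi(\bar v))=0$. As $a$ is regular modulo $N$, this forces $\psi(\bar v)\in I$.

Since $B$ is a left coideal, $M$ is a left comodule, so it is projective over $R$ by (1). Taking a dual basis $(m_j,\psi_j)$ of $M$, we obtain
$$
\bar v=\sum_j\psi_j(\bar v)m_j\in IM.
$$
The element $v$ was arbitrary, so $M=IM$. Since $I$ is nilpotent, $M=0$, i.e., $H=B$. \qed

\subsection{Examples}

\begin{example}\label{flat}
Assumption (1) cannot be replaced by faithful flatness of $H$ over $R$, even if $R$ is affine and $H$ is commutative. We use a familiar type of flat group scheme: delete from the constant group $\mathbb Z/2$ over the affine line the nonidentity point of every closed fiber.

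Explicitly, let $R=k[x]$ and $L=k(x)$. Let $H=Re_0\oplus Le_1$, where $e_0,e_1$ are orthogonal idempotents with sum $1$, and put $s(r)=t(r)=r(e_0+e_1)$. Since $L\otimes_RL=L$, we have
$$
H\otimes_RH=Re_{00}\oplus Le_{01}\oplus Le_{10}\oplus Le_{11},\qquad e_{ij}=e_i\otimes e_j.
$$
For $r\in R$ and $l\in L$, set
$$
\Delta(re_0+le_1)=r(e_{00}+e_{11})+l(e_{01}+e_{10}),\qquad \varepsilon(re_0+le_1)=r.
$$
Then $H$ is a commutative Hopf algebra over $R$ whose antipode is the identity, so both Galois maps are bijective. It is noetherian and faithfully flat over $R$, and it has no free pair. But it is not finitely generated over $R$, since its quotient $L$ is not.
\end{example}

\begin{example}
The condition on the Galois maps cannot be omitted, even for $R=k$. Let $H=k\times k(x)$, and let $e=(1,0)$. For $l\in 0\times k(x)$, put
$$
\Delta(e)=e\otimes e,\qquad \Delta(l)=l\otimes 1+e\otimes l,\qquad \varepsilon(e)=1,\qquad \varepsilon(l)=0.
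$$
This is a commutative noetherian bialgebra which is not affine.
\end{example}

\begin{remark}
In Example \ref{flat}, $H$ is not projective over $R$. We do not know whether Theorem \ref{main} remains true if projectivity is required only of $H$ itself, rather than of all its comodules.
\end{remark}

\end{document}
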